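\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\Large\bf Discrete $\sigma$-equations of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hamiltonians of the second and fourth Painlev\'e equations obey second order discrete equations in the parameter. We construct the corresponding equation, of order $2n$, for every member of the second Painlev\'e hierarchy and for the dressing chains of every period $N\ge3$. It is given by an explicit resultant. We find its degree and prove that it is irreducible, that its order is minimal, and that the solution of the differential equation can be recovered from it rationally.
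\end{abstract}

\section{Introduction}
Eliminating derivatives between B\"acklund transformations of a Painlev\'e equation gives a discrete equation in the parameter \cite{FGR}. Est\'evez and Clarkson \cite{EC} used two singular manifolds to split a solution of PII or PIV into a difference of functions $M_\ell$, which are essentially Okamoto's Hamiltonians \cite{Ok}. In each case they found one algebraic relation between $x$, $M_{\ell-1}$, $M_\ell$ and $M_{\ell+1}$.

Such relations are now called discrete $\sigma$-forms. They have been obtained for Hankel determinants connected with PIV and PV (cf.\ \cite{CM,MC,ZWC,ZY}). For PII, Zullo, Naso and Vuk \cite{ZNV} have analysed the two branches of the relation and given single-valued third order recursions.

Less is known for equations of higher order. B\"acklund transformations \cite{CJP} and a continuous $\sigma$-form \cite{BM} are available for the PII hierarchy, and higher order discrete systems are known in other variables \cite{NW,Sv}. As far as we know, no scalar discrete $\sigma$-form has been given for such a hierarchy. Counting dimensions shows that some relation exists. It does not give the relation or its exact order, and it does not show whether information is lost in passing to it.

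We settle these questions for two families. Throughout, $'=d/dx$, $n\ge1$, and $\ep\ne0$ is a constant. The first family is the PII hierarchy
\begin{equation}\label{PII}
{\rm PII}_n:\qquad \Big(\frac{d}{dx}+2y\Big)\sum_{j=0}^n t_jR_j[y'-y^2]=2\theta,\qquad t_n=1,\quad t_0=\tfrac12\ep x,
\end{equation}
with constants $\theta,t_1,\dots,t_{n-1}$. Here $R_0=1$, $R_1[u]=u/2$, $R_2[u]=(u''+3u^2)/8,\dots$ are the Lenard polynomials. The usual normalization is $\ep=-2/4^n$, $\alpha=\frac12-2\theta/\ep$, and then PII$_1$ is $y''=2y^3+xy+\alpha$.

The second family is the dressing chain of period $N=2n+1$ or $N=2n+2$,
\begin{equation}\label{DC}
(f_i+f_{i+1})'+f_{i+1}^2-f_i^2=\mu_{i+1}-\mu_i\quad(0\le i<N),\qquad \sum_{i=0}^{N-1}f_i=\tfrac12\ep x,
\end{equation}
where $f_N=f_0$, the $\mu_i$ are constants and $\mu_N=\mu_0+\ep$. It is PIV for $N=3$ and PV for $N=4$ \cite{VS,Ad}. In general it is the Noumi--Yamada system of type $A^{(1)}_{N-1}$ \cite{NY,Ta}.

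\subsection{Two singular manifolds and the Darboux chain}
The feature of \cite{EC} that we keep is the splitting of $y$ into two parts, one for each singular manifold. We write
$$y_j=M_{j+1}-M_j,\qquad w_j=M_{j+1}-M_{j-1},\qquad u_j=2M_j'.$$
The two Miura maps $\pm y_j'+y_j^2=\la_j-u_j,\ \la_j-u_{j+1}$ are then the single equation
\begin{equation}\label{chain}
(M_{j+1}+M_j)'+(M_{j+1}-M_j)^2=\la_j .
\end{equation}
By a \emph{chain} we mean a solution of (\ref{chain}) on an interval of integers, in a differential field containing $\C(x)$, such that either
\begin{itemize}
\item[(a)] all $\la_j=0$ and all $w_j\neq0$, or
\item[(b)] the constants $\la_j\in\C$ are distinct.
\end{itemize}

In Sections 3 and 4 we attach a \emph{B\"acklund chain} to each solution of (\ref{PII}) or (\ref{DC}). For (\ref{PII}) it is of type (a), and the index $j$ is \emph{nonresonant} if $\theta_j:=\theta+j\ep/2\ne0$. For (\ref{DC}) it is of type (b) with $\la_j=\mu_0+j\ep$, and $j$ is nonresonant if $\la_j\notin\{\mu_1,\dots,\mu_{N-1}\}$. Thus only finitely many indices are resonant. The \emph{general solution} is the solution regarded as a function of its initial data as well as of $x$, that is, the generic point of the phase space.

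\begin{theorem}
Let $\delta=2^{n-1}$ for (\ref{PII}) and $\delta=2^{2n-1}$ for (\ref{DC}). Suppose that $\ell-n,\dots,\ell+n$ are nonresonant, the parameters being otherwise arbitrary. Let $E_\ell$ be the resultant (\ref{EII}) or (\ref{EIV}) respectively.
\begin{itemize}
\item[(i)] Every B\"acklund chain satisfies
$$E_\ell(x,M_{\ell-n},\dots,M_{\ell+n})=0 .$$

\item[(ii)] $E_\ell$ is an irreducible polynomial of degree $\delta$ in $M_\ell$ over $\C(x,y_{\ell-n},\dots,y_{\ell+n-1})$. For the general solution, any $2n$ consecutive members of $M_{\ell-n},\dots,M_{\ell+n}$ are algebraically independent over $\C(x)$. So the order $2n$ cannot be lowered.

\item[(iii)] The map from the phase space to this irreducible hypersurface is birational. For the general solution, $M_{\ell\pm(n+1)}$ and all derivatives of $M_\ell$ are rational in $x,M_{\ell-n},\dots,M_{\ell+n}$.

\item[(iv)] Let $\Gamma$ be the leading coefficient of $E_\ell$ in (ii). Every zero $(x_0,M_{\ell-n},\dots,M_{\ell+n})\in\C^{2n+2}$ of $E_\ell$ which is regular (Section 2.1) and has $\Gamma\ne0$ is the value at $x_0$ of a B\"acklund chain. A chain of meromorphic functions $M_{\ell-n},\dots,M_{\ell+n}$, with the above $\la_j$, is a B\"acklund chain if $E_\ell\equiv0$ and $\Gamma\sum_j(-1)^j\partial E_\ell/\partial M_j\not\equiv0$.

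\item[(v)] For any individual solution, let $\rho$ be the least order of an algebraic differential equation over $\C(x)$ satisfied by $M_\ell$. Then $\rho\le2n$. Among $M_{\ell-n},\dots,M_{\ell+n}$, any $\rho$ consecutive members are algebraically independent over $\C(x)$, and any $\rho+1$ consecutive members generate $\C(x,M_\ell,M_\ell',\dots)$ over $\C(x)$. So the least discrete order equals the least differential order.
\end{itemize}
\end{theorem}

The discrete equations of \cite{EC} are part (i) for PII$_1$ and for $N=3$.

\section{Algebraic relations along a chain}
No Painlev\'e equation is assumed in this section. We shall use the matrices
$$U(\la)=\begin{pmatrix}0&1\\ \la-u&0\end{pmatrix},\qquad
G(y,\mu)=\begin{pmatrix}-y&1\\ \la-\mu+y^2&-y\end{pmatrix},$$
which satisfy $\det G=\mu-\la$ and $G(-y,\mu)G(y,\mu)=(\la-\mu)I$. If $y'+y^2=\mu-u$, then $G'=\widetilde UG-GU$ with $\tilde u=u+2y'$. This is the Darboux transformation.

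\subsection{Continued fractions}
Fix $r\ge1$ and put $\Pi_j=\prod_{i=j}^{r-1}(\la-\la_i)$. Define polynomials $\phi_j$ modulo $\Pi_j$ by
\begin{equation}\label{cf}
\phi_{r-1}=y_{r-1},\qquad \phi_j=y_j+\frac{\la-\la_j}{y_j+\phi_{j+1}} .
\end{equation}
We call $(y_0,\dots,y_{r-1})$ \emph{regular} if each $y_j+\phi_{j+1}$ is invertible modulo $\Pi_{j+1}$.

\begin{lemma}\label{L1}
The map $(y_0,\dots,y_{r-1})\mapsto\phi_0$ is an isomorphism from the regular set onto a Zariski open subset of $\C[\la]/(\Pi_0)$. A chain is regular over its differential field, and $\phi_j'+\phi_j^2\equiv\la-u_j \pmod{\Pi_j}$.
\end{lemma}

\begin{proof}
The inverse map is $y_j=\phi_j(\la_j)$, $\phi_{j+1}=-y_j+[(\phi_j-y_j)/(\la-\la_j)]^{-1}$.

For a chain we use descending induction, the case $j=r-1$ being (\ref{chain}). If $\phi_{j+1}$ satisfies its Riccati equation, then $g=y_j+\phi_{j+1}$ satisfies
$$g'\equiv\la-\la_j+2y_jg-g^2\pmod{\Pi_{j+1}}.$$
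In case (b) this excludes $g(\la_i)=0$ for $i>j$. In case (a), $g(0)=w_{j+1}\ne0$. So $g$ is invertible, and substitution in (\ref{cf}) gives the equation for $\phi_j$.
\end{proof}

The reversed sequence $M_0,M_{-1},\dots$ is also a chain. Taking $r=n$ in the two directions gives
\begin{equation}\label{mpm}
m^+=y_0+\cfrac{\la-\la_0}{w_1+\cfrac{\la-\la_1}{\ddots+\cfrac{\la-\la_{n-2}}{w_{n-1}}}},\qquad
m^-=-y_{-1}-\cfrac{\la-\la_{-1}}{w_{-1}+\cfrac{\la-\la_{-2}}{\ddots+\cfrac{\la-\la_{1-n}}{w_{1-n}}}},
\end{equation}
with $m^+=y_0$ and $m^-=-y_{-1}$ when $n=1$. The data $(x,y_{-n},\dots,y_{n-1})$ are called regular if both fractions are regular, if $w_0\ne0$ in the case of (\ref{PII}), and if $x\ne0$ in the case of (\ref{DC}) with $N$ even.

We write $\K=\C(x,y_{-n},\dots,y_{n-1})$ for the field in which the $y_j$ are indeterminates. By Lemma \ref{L1}, the $2n$ coefficients of the residue classes $m^\pm$ also generate $\K$ freely over $\C(x)$.

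\subsection{Derivatives from a discrete relation}
Define polynomials $\omega_j$ by $\omega_0=0$ and $\omega_j+\omega_{j+1}=\la_j-y_j^2$. Then (\ref{chain}) reads $M_j'=(-1)^jM_0'+\omega_j$. Hence any relation $E(x,M)=0$ along a chain implies
\begin{equation}\label{YW}
M_0'\,YE+WE=0,\qquad Y=\sum_j(-1)^j\frac{\partial}{\partial M_j},\quad W=\frac{\partial}{\partial x}+\sum_j\omega_j\frac{\partial}{\partial M_j}.
\end{equation}
The main point is that $YE$ cannot vanish for a minimal relation. The proof is a commutator argument of the kind used for accessibility in control theory.

\begin{proposition}\label{P2}
Let $M_0,\dots,M_r$ be a chain of transcendence degree $r$ over $\C(x)$, and let $E$ be its irreducible polynomial relation. Then $YE\ne0$ on the chain. Consequently $\C(x,M_0,\dots,M_r)$ is closed under differentiation.
\end{proposition}

\begin{proof}
The case $r=0$ is clear. For $r\ge1$ put $z=\phi_0+2M_0$. By Lemma \ref{L1}, $M_0$ and the $r$ coefficients of $z$ are coordinates on an open set containing the chain, and
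$$z'\equiv\la-(z-2M_0)^2\pmod{\Pi_0}.$$
Since $z$ depends only on $M_0+M_1$ and the $w_j$, we have $Y=\partial/\partial M_0$ in these coordinates. Let $F\in\C(x)[M_0,z]$ generate the ideal of relations. Locally it differs from $E$ by a unit.

Suppose that $YE=0$ on the chain. Then $F$ divides $\partial F/\partial M_0$, so $F$ does not contain $M_0$. For a polynomial $p(\la,z)$, let $X_p$ be the vector field $\dot z=p$ on $\C[\la]/(\Pi_0)$, so that $[X_p,X_q]=X_{pq_z-qp_z}$. Differentiating $F=0$ shows that $F$ divides
$$(\partial_x+X_{\la-z^2})F+4M_0X_zF-4M_0^2X_1F .$$
Therefore each of $X_1$, $X_z$ and $\partial_x+X_{\la-z^2}$ preserves the ideal $(F)$, and so do their commutators. From
$$[X_z,\partial_x+X_{\la-z^2}]=X_{-\la-z^2},\qquad [X_z,X_{-\la-z^2}]=X_{\la-z^2}$$
we obtain $X_\la$ and $X_{z^2}$. From $[X_\la,X_{z^2}]=2X_{\la z}$ and $[X_{\la^i},X_{\la z}]=X_{\la^{i+1}}$ we obtain every $X_{\la^i}$. These include the partial derivatives with respect to all coefficients of $z$. Hence $F\in\C(x)$, a contradiction.

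The last assertion follows from (\ref{YW}).
\end{proof}

\subsection{Resultants}
We recall some facts from \cite[Chapter 3]{CLO}. Let $F_1,\dots,F_s,H$ be polynomials of assigned positive degrees in $s$ unknowns. The Macaulay resultant $\Res(F_1,\dots,F_s,H)$ of their homogenizations is a universal polynomial in their coefficients, homogeneous in those of each polynomial. It vanishes whenever they have a common zero.

Suppose that the leading forms $\bar F_1,\dots,\bar F_s$ have no common zero other than $0$ over the algebraic closure, that is, $\Res(\bar F_1,\dots,\bar F_s)\neq0$. Then the quotient algebra $\mathcal A$ of the system $F_i=0$ has dimension $\prod\deg F_i$, and Poisson's formula holds:
\begin{equation}\label{Poisson}
\Res(F_1,\dots,F_s,H)=\pm\Res(\bar F_1,\dots,\bar F_s)^{\deg H}\,\det(H:\mathcal A\to\mathcal A).
\end{equation}
Here $H$ acts by multiplication. For $s=0$ the resultant is $H$ itself.

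\section{The Painlev\'e II hierarchy}
Sections 3.1--3.3 put known material (cf.\ \cite{CJP,BM}) into the form that we need. Subscripts on $A$, $B$, $C$ denote coefficients of powers of $\la$.

\subsection{A Miura transformation}
Put
$$Q[B]=\tfrac14(B')^2-\tfrac12BB''+(\la-u)B^2,\qquad \mathcal K=\partial_x^3+4u\partial_x+2u'.$$
The series $R=\sum R_j\la^{-j}$ is defined by $R_0=1$ and $Q[R]=\la$. Differentiation gives $4R_{j+1}'=\mathcal KR_j$. Let $t=\sum t_j\la^j$ and
\begin{equation}\label{ABC}
B=(tR)_+,\qquad A=\tfrac12B',\qquad C=(\la-u)B-A',
\end{equation}
where $+$ denotes the polynomial part. Then $B$ and $C$ are monic of degrees $n$ and $n+1$, and $\deg A<n$. Also $A^2+BC=Q[B]=\la t^2+O(\la^n)$, because $B=tR+O(\la^{-1})$ and $t'=\ep/2$.

Now let $y$ solve (\ref{PII}) and take $u=y'-y^2$. Then $A_0+yB_0=\theta$, whence $C_0=2yA_0+y^2B_0$ and $A_0^2+B_0C_0=\theta^2$. Since $\mathcal K=(\partial_x-2y)\partial_x(\partial_x+2y)$, we also have $\mathcal KB_0=0$. Together with the Lenard recursion this gives
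\begin{equation}\label{LaxII}
B'=2A,\qquad A'=(\la-u)B-C,\qquad C'=-2(\la-u)A+\ep\la,
\end{equation}
where necessarily $u=B_{n-1}-C_n$.

The phase space $\mathcal X$ is the set of $(x,A,B,C)$, with the above degrees and leading coefficients, for which $D=A^2+BC$ has the form
\begin{equation}\label{D}
D=\la t^2+\ep M\la^n+O(\la^{n-1}),\qquad D(0)=\theta^2 .
\end{equation}
This defines the function $M$. Equations (\ref{LaxII}) give $(D-\la t^2)'=\ep\la(B-t)$, so they define a flow on $\mathcal X$. As $B_{n-1}+C_n=2t_{n-1}$, they also give $2M'=u$.

For any solution in $\mathcal X$ we have $D=Q[B]$. The coefficients of $\la^{2n},\dots,\la^{n+1}$ determine $B_{n-1},\dots,B_0$ successively from $u$, so (\ref{ABC}) holds. Thus
\begin{equation}\label{fieldII}
\C(x,\text{coefficients of }A,B,C)=\C(x,M,M',\dots).
\end{equation}
Read as a condition on $M$, (\ref{D}) is the modified equation, or $\sigma$-form.

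If $\theta\ne0$, then $B_0\not\equiv0$ on every solution, since otherwise $A_0=0$ and $D(0)=0$. On the open set $\mathcal X^\circ=\{B_0\ne0\}$, conditions (\ref{D}) are linear equations which determine $C$. So $\mathcal X^\circ$ is isomorphic to an open subset of $\C^{2n+1}$.

\subsection{Auto-B\"acklund transformations}
Equations (\ref{LaxII}) are the compatibility conditions of
$$\Psi'=U\Psi,\qquad \ep\la\Psi_\la=P\Psi,\qquad P=\begin{pmatrix}-A&B\\ C&A\end{pmatrix}.$$
Let $\theta\neq0$. The eigenvectors of $P(0)$ for $\theta$ and $-\theta$ are $(1,y_0)^T$ and $(1,-y_{-1})^T$, where
\begin{equation}\label{y0}
y_0=\frac{\theta+A_0}{B_0},\qquad y_{-1}=\frac{\theta-A_0}{B_0}.
\end{equation}
Since $P(0)'=[U(0),P(0)]$, both $y_0$ and $-y_{-1}$ solve $y'+y^2=-u$.

With $G=G(y_0,0)$, put $\widetilde P=GPG^{-1}+\ep\la G_\la G^{-1}-\frac12\ep I$. In terms of $\hat A=A-y_0B$ its entries are
\begin{equation}\label{BTII}
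\begin{gathered}
\widetilde B=\frac{C+2y_0A-y_0^2B}{\la},\qquad \widetilde A=\tfrac12\ep-\hat A-y_0\widetilde B,\\
\widetilde C=\la B+(\ep-2\hat A)y_0-y_0^2\widetilde B .
\end{gathered}
\end{equation}
These are polynomials of the required form, and they solve (\ref{LaxII}) with $\tilde u=u+2y_0'$. Moreover $\widetilde D=D-\ep\hat A+\ep^2/4$ and $\hat A(0)=-\theta$. Hence (\ref{D}) holds with
$$\tilde\theta=\theta+\tfrac12\ep,\qquad \widetilde M=M+y_0,$$
and $\widetilde A_0+y_0\widetilde B_0=\tilde\theta$. The inverse transformation is given by the same formulae with $(\theta,y_0)$ replaced by $(-\theta,-y_{-1})$.

\subsection{Linear superposition}
Iterating over nonresonant indices gives the B\"acklund chain $M_j$. It is of type (a), because $w_0=2\theta/B_0$ and similarly at each index. The identity $\widetilde A_0+y_0\widetilde B_0=\tilde\theta$ and its shifts say that
$$y=M_j-M_{j-1}$$
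solves (\ref{PII}) with parameter $\theta_j$. The transformations are rational in both directions, so the field (\ref{fieldII}) does not depend on $j$.

\subsection{Discrete equations}
We take $\ell=0$. The general case follows by shifting indices and replacing $\theta$ by $\theta_\ell$. Put
$$\mathcal R(m)=\ep\la m_\la+Bm^2-2Am-C .$$
Then $\mathcal R(y_0)=O(\la)$. If $(m-y_0)(\tilde m+y_0)=\la$, formulae (\ref{BTII}) give
$$(\tilde m+y_0)\,\mathcal R(m)=-(m-y_0)\,\widetilde{\mathcal R}(\tilde m).$$
So each step of (\ref{cf}) gains one power of $\la$, and the fractions (\ref{mpm}) satisfy
\begin{equation}\label{Ric}
\mathcal R(m^+)\equiv\mathcal R(m^-)\equiv0\pmod{\la^n},\qquad B_0w_0=2\theta .
\end{equation}
Write $\Delta=m^+-m^-$, $s=\frac12(m^++m^-)$ and $p=-m^+m^-$. Since $\Delta(0)=w_0\ne0$, conditions (\ref{Ric}) and the coefficient of $\la^{2n}$ in (\ref{D}) are equivalent to
\begin{equation}\label{sysII}
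\begin{gathered}
B_0=\frac{2\theta}{w_0},\qquad A=\Big[sB+\frac{\ep\la\Delta_\la}{2\Delta}\Big]_{<n},\\
C=\la^{n+1}+(2t_{n-1}-B_{n-1})\la^n+\Big[pB+\ep\la\,\frac{m^+m^-_\la-m^-m^+_\la}{\Delta}\Big]_{<n}.
\end{gathered}
\end{equation}
Here $[\ ]_{<n}$ is the Taylor polynomial at $\la=0$ of degree less than $n$. Only $B_1,\dots,B_{n-1}$ remain unknown. Let $F_i$ be the coefficient of $\la^{n+i}$ in $A^2+BC-\la t^2$, a quadratic polynomial in these unknowns. The discrete equation is
\begin{equation}\label{EII}
E_0:=\Res(F_1,\dots,F_{n-1},\,F_0-\ep M_0)=0 .
\end{equation}

For regular data, (\ref{Ric}) at $\la=0$ is equivalent to $B_0\neq0$, $m^\pm(0)=(A_0\pm\theta)/B_0$ and $D(0)=\theta^2$. At order $\la^j$, $0<j<n$, the $j$th coefficient of $m^\pm$ appears with the factor $\ep j\pm2\theta=\pm2\theta_{\pm j}\ne0$. Thus (\ref{Ric}) defines $m^\pm$ modulo $\la^n$ as regular functions on $\mathcal X^\circ$. It follows that the system $F_1=\dots=F_{n-1}=0$ defines exactly the fibre of a morphism
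$$\pi:\mathcal X^\circ\to\{(x,m^+,m^-)\}.$$

\begin{lemma}\label{L3}
Over the algebraic closure of $\K$, the leading forms of $F_1,\dots,F_{n-1}$ have no common zero other than $0$.
\end{lemma}

\begin{proof}
We may assume $n\ge2$. Such a zero is a polynomial $\bar B=\sum_{i=1}^{n-1}B_i\la^i\ne0$ with
$$\deg(\bar A^2+\bar B\bar C)\le n,\qquad \bar A=[s\bar B]_{<n},\quad \bar C=[p\bar B]_{<n}-B_{n-1}\la^n .$$
The coefficient of $\la^{2n-1}$ gives $B_{n-1}=0$, so $n\ge3$. The coefficient of $\la^{2n-2}$ then gives $\bar A_{n-1}=0$.

Let $j\ge1$ be the order of $\bar B$ at $0$, and put $\nu=n-j\ge2$. Then $(\bar A,\bar B,\bar C)=\la^j(a,b,c)$, where
\begin{equation}\label{cone}
\deg a,\ \deg b\le\nu-2,\qquad \deg c,\ \deg(a^2+bc)\le\nu-1 .
\end{equation}
Moreover $b(0)\ne0$, and $s\equiv a/b$, $p\equiv c/b$ modulo $\la^\nu$.

Conditions (\ref{cone}) define a cone over $\C$. Its section by the $\nu-1$ hyperplanes $a=0$ is a finite union of linear spaces of dimension at most $\nu+1$. So the cone has dimension at most $2\nu$. The ratios $a/b$ and $c/b$ are invariant under scaling, so their coefficients have transcendence degree at most $2\nu-1$ over $\C$.

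On the other hand $m^\pm=s\pm\sqrt{s^2+p}$, so the $2\nu$ coefficients of $s$ and $p$ modulo $\la^\nu$ are algebraically independent. This is a contradiction.
\end{proof}

We write out the first two equations, with $\beta_j=2\theta_j/w_j$ and $\eta=y_\ell y_{\ell-1}$. For $n=1$,
$$\ep M_\ell=\eta\beta_\ell-(\beta_\ell-\tfrac12\ep x)^2 .$$
With $\ep=-\frac12$ and $4\theta_\ell=\frac12-\ell$, this is the PII equation of \cite{EC} for $M_\ell-x^2/8$. (Its last term there should read $\frac12(\ell-\frac12)^2$.)

For $n=2$ and $t_1=0$, put
\begin{gather*}
g=\beta_\ell+\frac{y_{\ell-1}\beta_{\ell+1}+y_\ell\beta_{\ell-1}}{w_\ell}-\ep x,\qquad
J=\tfrac14\eta w_\ell^2+\tfrac12(\beta_{\ell+1}-2\beta_\ell+\beta_{\ell-1}),\\
Z=\ep M_\ell-\eta\beta_\ell-\tfrac14gw_\ell^2-\frac{(\beta_{\ell+1}-\beta_{\ell-1})^2}{4w_\ell^2}.
\end{gather*}
The two quadratic equations reduce to $B_1^2=\eta B_1+g$ and $Z=JB_1$, where $B_1=M_\ell'$. Therefore
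\begin{equation}\label{n2}
Z^2-\eta JZ-gJ^2=0,\qquad JM_\ell'=Z .
\end{equation}
For $\ep=-\frac18$ this is the fourth order discrete $\sigma$-form of
$$y''''=10y^2y''+10y(y')^2-6y^5+xy+\alpha .$$
As a check, take the rational chain with $\theta_\ell=3\ep/4$ and
$$(M_{\ell-2},\dots,M_{\ell+2})=\Big(0,\ 0,\ \frac1x,\ \frac3x,\ \frac1x+\frac{5\ep x^4}{\ep x^5+18}\Big).$$
It gives $\eta=2x^{-2}$, $g=3x^{-4}$, $J=9x^{-4}$ and $Z=-9x^{-6}$, which satisfy (\ref{n2}).

\section{Painlev\'e IV, Painlev\'e V and their higher analogues}
We use the transition matrix of the periodic chain \cite{VS,Ad,Ta}. Let $\xi=\ep x/2$, and let $e_1,e_2$ be the first two elementary symmetric functions of $\mu_0,\dots,\mu_{N-1}$.

\subsection{A Miura transformation}
For a solution of (\ref{DC}) put $u=\mu_0-f_0'-f_0^2$ and
$$T=\begin{pmatrix}a&B\\ C&d\end{pmatrix}=G(f_{N-1},\mu_{N-1})\cdots G(f_0,\mu_0).$$
Then
\begin{equation}\label{LaxIV}
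T'=U(\la-\ep)T-TU(\la),\qquad \det T=\Lambda:=\prod_{i=0}^{N-1}(\mu_i-\la).
\end{equation}
In particular $B'=d-a$, $a'=C-(\la-u)B$ and $(a+d)'=-\ep B$.

Let $\la=k^2$ and $\sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Conjugation by ${\rm diag}(1,k)$ turns $G(y,\mu)$ into $k\sigma-y+O(k^{-1})$, and hence turns $T$ into
\begin{equation}\label{shape}
(k\sigma)^N-\xi(k\sigma)^{N-1}+O(k^{N-2}).
\end{equation}
The leading terms of $T$ are therefore
$$\begin{array}{llll}
N=2n+1:& a,d=-\xi\la^n+\cdots,& B=\la^n+\cdots,& C=\la^{n+1}+\cdots,\\[2pt]
N=2n+2:& a,d=\la^{n+1}+\cdots,& B=-\xi\la^n+\cdots,& C=-\xi\la^{n+1}+\cdots.
\end{array}$$
For even $N$, (\ref{LaxIV}) also fixes $a_n=\frac12(\xi^2-e_1)+\frac14\ep$ and $d_n=a_n-\frac12\ep$.

In both cases there remain $4n+1$ unknowns: $a_i,B_i,d_i$ for $i<n$ and $C_i$ for $i\le n$. The phase space $\mathcal X$ is defined in these unknowns and $x$ by $\det T=\Lambda$, with $x\ne0$ if $N$ is even. The coefficient of $\la^{2n}$ in this condition is linear:
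\begin{equation}\label{lin}
\begin{array}{ll}
B_{n-1}+C_n=\xi^2-e_1&(N\text{ odd}),\\[2pt]
h+\xi(B_{n-1}+C_n)=e_2-a_nd_n\quad&(N\text{ even}),
\end{array}
\end{equation}
where $h=a_{n-1}+d_{n-1}$. The differential equation (\ref{LaxIV}) respects the prescribed coefficients exactly when
\begin{equation}\label{uIV}
B_n(u+\tfrac12\ep)=B_{n-1}-C_n,
\end{equation}
and with this $u$ it is a flow on $\mathcal X$. We define $M$ by
\begin{equation}\label{MIV}
\ep M=\mathcal H:=\begin{cases}-h-\frac13\xi^3+(e_1-\frac12\ep)\xi&(N\text{ odd}),\\[2pt]
\big(h+\frac14e_1^2-e_2-\frac1{16}\ep^2\big)/\xi-\frac1{12}\xi^3+\frac12(e_1-\ep)\xi&(N\text{ even}).\end{cases}
\end{equation}
From $h'=-\ep B_{n-1}$, (\ref{lin}) and (\ref{uIV}) we get $2M'=u$.

A point of $\mathcal X$ is determined by $x,a,B,d$ subject to $ad\equiv\Lambda\pmod B$. Where $B$ is coprime to $\Lambda$, this determines $d$ from any $a$ invertible modulo $B$. That part $\mathcal X^1$ of $\mathcal X$ is therefore isomorphic to an open subset of $\C^{2n+1}$. For any fixed $x$ and $B$, the pairs $(a,d)$ form a set of dimension at most $n$: if $\gcd(a,B)$ has degree $j$, there are $n-j$ parameters in $a$ and at most $j$ in $d$. Hence
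\begin{equation}\label{small}
\dim(\mathcal X\setminus\mathcal X^1)\le2n .
\end{equation}

\begin{lemma}\label{L4}
For every solution in $\mathcal X$, the coefficients of $T$ generate $\C(x,M,M',\dots)$ over $\C(x)$.
\end{lemma}

\begin{proof}
They generate a differential field containing $M$. In characteristic zero, an element outside a differential subfield is moved by some differential embedding, over that subfield, into a larger differential field \cite[Chapter II]{Ka}. So it suffices to show that two solutions $T,T^*$ with the same $x$ and $u$ coincide.

The matrix $S=T^{-1}T^*$ satisfies $S'=[U,S]$. A traceless solution $Z$ of this equation, rational in $\la$, is determined by its upper right entry $b$: its first column is $(-\frac12b',(\la-u)b-\frac12b'')^T$. For two nonzero such solutions, $\tr Z_1Z_2$ has zero $x$-derivative and equals $2\la b_1b_2(1+O(\la^{-1}))\ne0$. It follows that $\det Z_1$ has odd degree. It also follows that $Z_2$ is proportional to $Z_1$, because $Z_2-Z_1\tr(Z_1Z_2)/\tr(Z_1^2)$ is a solution orthogonal to $Z_1$.

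If $Z\ne0$ is such a solution, then so is $T^{-1}Z(\la-\ep)T$. Hence $\det Z(\la-\ep)/\det Z(\la)$ is a square. The zeros and poles of odd order of $\det Z$ then form a finite nonempty set invariant under translation by $\ep$, which is impossible. So $S$ is scalar. As $\det S=1$, (\ref{shape}) gives $S=I$.
\end{proof}

\subsection{Auto-B\"acklund transformations}
By nonresonance $\la_0=\mu_0$ is a simple zero of $\Lambda$, so $T(\la_0)$ has rank one. By (\ref{LaxIV}), its kernel is invariant under $\partial_x-U(\la_0)$ and its image under $\partial_x-U(\la_{-1})$. The line through $(0,1)^T$ is never invariant. Therefore
\begin{equation}\label{rank1}
T(\la_0)=B(\la_0)\begin{pmatrix}1\\-y_{-1}\end{pmatrix}\begin{pmatrix}-y_0&1\end{pmatrix},
\end{equation}
where $y_0'+y_0^2=\la_0-u$ and $-y_{-1}'+y_{-1}^2=\la_{-1}-u$.

Put $T_0=T$ and $G_j=G(y_j,\la_j)$, and define $T_j$ in both directions by
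\begin{equation}\label{BTIV}
T_{j+1}(\la)G_j(\la)=G_j(\la-\ep)T_j(\la).
\end{equation}
By (\ref{rank1}), $T_{\pm1}$ is polynomial. It satisfies (\ref{LaxIV}) and (\ref{shape}), with the Darboux transform of $u$ and with $\mu_0$ replaced by $\mu_0\pm\ep$. The image of $T_1(\la_1)$ is spanned by $(1,-y_0)^T$ and the kernel of $T_{-1}(\la_{-1})$ by $(1,y_{-1})^T$. So the forward and backward steps are mutually inverse, and they can be iterated over nonresonant indices.

Taking traces gives
$$\tr T_1=\tr T_0-\ep\,\frac{a+y_0B}{\la-\la_0}.$$
Thus $h$ decreases by $\ep(y_0-\xi)$ for odd $N$, and by $\ep(a_n-\xi y_0+\la_0)$ for even $N$. At the same time $e_1$ increases by $\ep$ and $e_2$ by $\ep(e_1-\la_0)$. In both cases (\ref{MIV}) gives $M_1=M_0+y_0$.

This defines the B\"acklund chain, which is of type (b). By Lemma \ref{L4}, the field $\C(x,M_j,M_j',\dots)$ does not depend on $j$.

\subsection{Linear superposition}
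Every solution $T$ in $\mathcal X$ comes locally from a solution of (\ref{DC}) with
$$f_0=M_1-M_0 .$$
To see this, divide $T$ on the right by $G(f_0,\mu_0)$. The kernel of the quotient at $\mu_1$ is nonzero and invariant, so locally it contains a vector $(1,f_1)^T$ with $f_1$ a solution of the next Riccati equation. Divide by $G(f_1,\mu_1)$ and continue.

After $N$ steps the quotient is polynomial, and by (\ref{shape}) it is lower triangular with unit diagonal. The $(1,1)$ entry of its differential equation makes it the identity. The $(2,1)$ entry then says that the last potential is $u+\ep$, and (\ref{shape}) gives $\sum f_i=\xi$. This is (\ref{DC}).

\subsection{Discrete equations}
Again take $\ell=0$; in general one shifts indices and replaces $\mu_0$ by $\la_\ell$. Put
$$m_j=m^+(\la_j)\quad(0\le j<n),\qquad m_j=m^-(\la_j)\quad(-n\le j<0),\qquad v_j=(1,m_j)^T.$$
Recursion (\ref{cf}) says that $G_j(1,\phi_j)^T$ is proportional to $(1,\phi_{j+1})^T$. So for $j\ge0$ the vector $v_j$ spans the kernel of $G_j\cdots G_0$ at $\la_j$. Reversing the chain replaces $G_j$ by minus its adjugate. So for $j<0$ the vector $v_j$ spans the image of $G_{-1}\cdots G_j$ at $\la_j$.

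Iteration of (\ref{BTIV}) gives
\begin{align*}
T_j(\la)\,(G_{j-1}\cdots G_0)(\la)&=(G_{j-1}\cdots G_0)(\la-\ep)\,T(\la)&&(j>0),\\
T(\la)\,(G_{-1}\cdots G_j)(\la)&=(G_{-1}\cdots G_j)(\la-\ep)\,T_j(\la)&&(j<0).
\end{align*}
Set $\la=\la_j$. Apply the first identity to $v_j$ and take images in the second, using (\ref{rank1}) for $T_j$. Together with (\ref{rank1}) for $T$, this gives
\begin{equation}\label{sysIV}
\begin{gathered}
T(\la_0)v_0=0,\qquad d(\la_0)=m_{-1}B(\la_0),\\
\det\big(v_{j-1},T(\la_j)v_j\big)=0\qquad(0<|j|<n).
\end{gathered}
\end{equation}
Let $L_1,\dots,L_{2n+2}$ be the linear equations (\ref{sysIV}) and (\ref{lin}) in the $4n+1$ unknowns. Let $F_i$ be the coefficient of $\la^i$ in $\det T-\Lambda$, which is quadratic for $1\le i\le2n-1$. The discrete equation is
\begin{equation}\label{EIV}
E_0:=\Res(L_1,\dots,L_{2n+2},F_1,\dots,F_{2n-1},\,\mathcal H-\ep M_0)=0 .
\end{equation}

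The system $L_i=F_i=0$ implies $\det T=\Lambda$, since both sides vanish at $\la_0$. Then $T(\la_0)\neq0$, so (\ref{sysIV}) forces $B(\la_0)\ne0$ and expresses $m_0$ and $m_{-1}$ through $T$. For $0<|j|<n$ the matrix $T(\la_j)$ is invertible, so the other $m_j$ follow by M\"obius transformations. As in Section 3.4, the system defines exactly the fibre of a morphism
$$\pi:\mathcal X^\circ\to\{(x,m^+,m^-)\},$$
where $\mathcal X^\circ$ is the open set on which $B(\la_0)\ne0$ and all these $m_j$ are finite.

\begin{lemma}\label{L5}
Over the algebraic closure of $\K$, the leading forms of the $L_i$ and $F_i$ have no common zero other than $0$.
\end{lemma}

\begin{proof}
First let $N$ be odd. Such a zero is a matrix $\bar T\ne0$ which satisfies (\ref{sysIV}), with
$$\deg\bar a,\ \deg\bar B,\ \deg\bar d\le n-1,\qquad \deg\bar C\le n,\qquad \bar B_{n-1}+\bar C_n=0 .$$
Its determinant is constant and vanishes at $\la_0$, so it is zero. The coefficient of $\la^{2n-1}$ gives $\bar B_{n-1}=\bar C_n=0$. Thus all entries have degree at most $n-1$, and $\deg\bar B\le n-2$.

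Write $\bar T=g\,(p_1,p_2)^T(q_1,q_2)$ with polynomials $g,p_i,q_i$, where each of the two pairs is coprime. Let $n_p$ be the number of $j$ with $|j|<n$ for which $p_2(\la_j)=m_{j-1}p_1(\la_j)$. Let $n_q$ be the number for which $q_1(\la_j)=-m_jq_2(\la_j)$. By (\ref{sysIV}), unless $g(\la_j)=0$, at least one of these equalities holds when $j\neq0$ and both hold when $j=0$. Hence
\begin{equation}\label{count}
n_p+n_q+2\deg g\ge2n .
\end{equation}

The $m_j$ are algebraically independent over $\C$. Therefore $n_p\le\deg p_1+\deg p_2+1$ if $p_1p_2\ne0$, and $n_p=0$ otherwise. The same holds for $n_q$. If no entry of $\bar T$ is zero, the left side of (\ref{count}) is at most $\deg\bar B+\deg\bar C+2\le2n-1$. If exactly two entries are nonzero, it is at most $2(n-1)+1$. If only one is nonzero, it is at most $2(n-1)$. Each case contradicts (\ref{count}).

For even $N$ only one leading form is different: $B_{n-1}+C_n$ is replaced by $h+\xi(B_{n-1}+C_n)$. The others do not contain $\xi$. By homogeneity, the resultant of the leading forms is a polynomial in $\xi$ whose top coefficient is the resultant of the odd case. So it is nonzero.
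\end{proof}

For $N=3$, put $H=\ep M_\ell+\frac13\xi^3+(\la_\ell-\mu_1-\mu_2+\frac12\ep)\xi$. The linear equations give $B(\la_\ell)=H/w_\ell$, and the quadratic equation becomes
$$w_\ell H(y_\ell-\xi)(y_{\ell-1}-\xi)=\big[H-(\la_\ell-\mu_1)w_\ell\big]\big[H-(\la_\ell-\mu_2)w_\ell\big].$$
This is the discrete $\sigma$-form of PIV (cf.\ \cite{EC,ZWC}).

\section{Recovering the continuous equations}
We now prove the Theorem for both families, with $\ell=0$.

\medskip\noindent\emph{Proof of (i).}
A B\"acklund chain is regular by Lemma \ref{L1}. Its matrix $P$ or $T$ is a common zero of the polynomials in (\ref{EII}) or (\ref{EIV}), so the resultant vanishes.

\medskip\noindent\emph{Proof of (v).}
By Sections 3.3 and 4.2, the field $\F=\C(x,M_j,M_j',\dots)$ is the same for all $|j|\le n$. Its transcendence degree over $\C(x)$ is $\rho$. It is generated by the coordinates of a point of the phase space, so $\rho\le2n$.

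Consider a run of consecutive $M_j$ which is algebraically dependent and has no shorter dependent subrun. By Proposition \ref{P2} it generates a differential field, which must be $\F$. So the run has exactly $\rho+1$ members. Hence $\rho$ consecutive members are always independent. Any $\rho+1$ consecutive members are dependent, so they form such a run and generate $\F$.

\medskip\noindent\emph{Proof of (ii) and (iii).}
Let $\mathcal A$ be the $\K$-algebra defined by the polynomials in (\ref{EII}) or (\ref{EIV}) other than the last. By Lemmas \ref{L3} and \ref{L5} it has dimension $\delta$. By (\ref{Poisson}), $E_0$ is a nonzero multiple $\Gamma\in\K$ of the characteristic polynomial of $M\in\mathcal A$, evaluated at $M_0$.

Now $\mathcal A$ is the coordinate ring of the generic fibre of $\pi$. It is nonzero, so $\pi$ is dominant. For (\ref{PII}), $\mathcal X^\circ$ is an open subset of $\C^{2n+1}$. For (\ref{DC}), the generic fibre lies in $\mathcal X^\circ\cap\mathcal X^1$ by (\ref{small}), and this is again an open subset of $\C^{2n+1}$. In both cases the fibre is reduced, irreducible and finite. So $\mathcal A$ is the function field of that open set, which is the field $\F$ of the general solution.

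Part (v) now applies with $\rho=2n$. It gives the independence asserted in (ii), and also
$$\mathcal A=\F=\C(x,M_{-n},\dots,M_n)=\K(M_0).$$
Thus $M_0$ is a primitive element of $\mathcal A$, and its characteristic polynomial is irreducible. This proves (ii).

The same equality identifies $\F$ with the function field of the hypersurface. Since $\F$ contains $M_{\pm(n+1)}$ and all derivatives of $M_0$, (iii) follows. Explicitly, $E_0$ differs from the irreducible relation by a factor in $\K$, so Proposition \ref{P2} and (\ref{YW}) give
\begin{equation}\label{flow}
M_j'=\omega_j-(-1)^j\,\frac{WE_0}{YE_0},\qquad |j|\le n .
\end{equation}

\medskip\noindent\emph{Proof of (iv).}
At regular data with $\Gamma\ne0$, formula (\ref{Poisson}) applies over $\C$. If $E_0=0$, it provides a point of $\mathcal X^\circ$ with the prescribed $x_0$, $m^\pm$ and $M_0$. Solve (\ref{LaxII}) or (\ref{LaxIV}) from this point. Along the solution $m^\pm$ are given by $\pi$, so they are holomorphic at $x_0$. By Lemma \ref{L1}, the $y_j$ of its B\"acklund chain are holomorphic at $x_0$ and take the prescribed values. So do the $M_j$.

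Finally, take a meromorphic chain with $E_0\equiv0$ and $\Gamma\,YE_0\not\equiv0$. By Lemma \ref{L1} we can choose $x_0$ at which it is holomorphic and regular, with $\Gamma\,YE_0\ne0$. We have just shown that some B\"acklund chain has the same values at $x_0$. By (\ref{YW}) both chains solve the first order system (\ref{flow}), which is holomorphic at that point. Hence they coincide. \qed

\section{Conclusions}
We have extended the discrete equations of Est\'evez and Clarkson from order two to every even order, for the PII hierarchy and for the dressing chains of all periods $N\ge3$. The single polynomial $E_\ell$ describes the phase space up to birational equivalence, and by (\ref{flow}) its partial derivatives give the dependence on $x$. The converse (iv) needs the chain relations (\ref{chain}) as well as $E_\ell=0$, because $x$ enters the discrete equation only as a parameter.

Continued fractions and Pad\'e approximation have long been used to produce Lax pairs for Painlev\'e equations \cite{Ma,Ya}, and Stieltjes fractions give autonomous maps of arbitrary genus in \cite{HRV}. Here two finite fractions, one running in each direction, reconstruct the Lax matrix from the Hamiltonians. Proposition \ref{P2} shows that the reconstruction is generically unique. That proposition holds for arbitrary potentials, but it relies on the Schr\"odinger form of the linear problem. Our results therefore do not cover the general Garnier systems, or the PIV hierarchy based on the dispersive water wave equations.

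\end{document}
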